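\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Alg}[Def]{Algorithm}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\weyl}{\mathbb{W}}
\newcommand{\cweyl}{\overline{\mathbb{W}}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\mm}{\mathfrak{m}}

\allowdisplaybreaks

\begin{document}

\title{Exact simulation of radial Dunkl processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that radial Dunkl processes with a bounded measurable drift can be simulated without discretization error, at polynomial expected cost. This holds for every reduced root system, every positive multiplicity function and every starting point in the closed Weyl chamber, so the particles may collide. For instance, for each fixed $\beta>0$, Dyson's Brownian motion and the $\beta$-Wishart process with $d$ particles can be sampled exactly in $O(d^{2}\log d)$ expected operations, uniformly in the time and the initial condition. The schemes rest on a representation of the Dunkl heat kernel as one Gaussian step followed by a geometrically convergent sequence of one-dimensional updates, which extends Jacobi's eigenvalue method to parameters for which no matrix model is known.
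\end{abstract}

\section{Introduction}\label{Sec_intro}

This paper is concerned with the simulation of the solution of the SDE
\begin{align}\label{SDE}
\rd X(t)=\rd B(t)+\sum_{\alpha\in R_{+}}\frac{k(\alpha)}{\langle\alpha,X(t)\rangle}\alpha\rd t+b(t,X(t))\rd t,
\quad X(0)=x\in\cweyl,\quad t\in[0,T].
\end{align}
Here $R_{+}$ is the positive part of a root system in $\real^{d}$, $\weyl$ is its Weyl chamber, $k>0$ is a multiplicity function, $B$ is a Brownian motion, and $b$ is bounded and measurable. For $b=0$ the solution is the radial Dunkl process, that is, the projection on $\cweyl$ of the jump process which R\"osler and Voit \cite{RoVo98} attached to the operators of Dunkl \cite{Du89}. Bessel processes, Dyson's Brownian motions and square roots of $\beta$-Wishart processes are of this form, and radial Heckman--Opdam processes \cite{Sc07} correspond to a particular $b$.

The drift in \eqref{SDE} blows up on the walls of $\weyl$, and the solution reaches some of these walls when $\min k<1/2$. Ngo and Taguchi \cite{NT24} proved that a semi-implicit Euler--Maruyama scheme has strong order $1/2$ if $\min k\geq 7/2$ and order $1$ if $\min k\geq 33/2$, under regularity assumptions on $b$. Each step of that scheme requires the solution of a nonlinear system, and they also studied a truncated version which is easier to compute but may leave the chamber. Other time-stepping methods for such particle systems are considered in \cite{DN,DNT,LiMe,LuNg,NT20}. The error bounds available for these methods are powers of the step size. This cannot be avoided by methods based on equidistant values of $B$, even for squared Bessel processes \cite{HeJe}.

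Sampling without bias is possible in special cases with $b=0$. In dimension one the squared process has a noncentral chi-square law. For particular multiplicities one can diagonalize a Gaussian or Wishart matrix (see \cite{AhAl}). For types $A$ and $B$ and $x=0$ there are the sparse models of Dumitriu and Edelman \cite{DuEd}. The closest result is due to Forrester \cite{Fo13}, who realized the transition law in type $A$, for all $k$ and $x$, by a recursively defined random matrix; this requires the solution of a sequence of eigenvalue problems. There are also general exact algorithms for diffusions \cite{BeRo,BJL,BlZh}, but as far as we know none of them applies to a drift which is singular on walls that the process visits.

Our aim is to remove the discretization error for the whole class \eqref{SDE}. We put
\begin{align}\label{param}
\gamma:=\sum_{\alpha\in R_{+}}k(\alpha),\qquad n:=d+2\gamma,\qquad \ell:=d+|R_{+}|,\qquad \mathcal{E}:=\ell+\gamma\log(\ell+\gamma).
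\end{align}
A direct evaluation of the singular drift, hence a single explicit Euler step, takes of the order of $\ell$ operations. We prove three results, with constants which depend on none of the data.
\begin{itemize}
\item For $b=0$, an explicit recursion produces a point of $\cweyl$ which is almost surely within distance $\varepsilon$ of an exact sample of $X(t)$. Its expected cost is $O(\ell+\gamma\log(1+\gamma t/\varepsilon^{2}))$ (Theorem \ref{main_1}). The same recursion converges geometrically to the Dunkl process with jumps.
\item For $b=0$, $X(t)$ can be sampled exactly at expected cost $O(\mathcal{E})$, uniformly in $x$ and $t$ (Theorem \ref{main_2}). For bounded $k$ this is the price of $O(\log\ell)$ Euler steps.
\item If $|b|\leq K$, the vector $(X(t_{1}),\ldots,X(t_{m}))$ can be sampled exactly at expected cost $O((m+nK^{2}T)\mathcal{E})$, with $O(m+nK^{2}T)$ evaluations of $b$ on average (Theorem \ref{main_3}). The drift need not be continuous or a gradient.
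\end{itemize}
No nonlinear equation is solved and no Dunkl kernel is evaluated. To our knowledge, these are the first exact schemes, and the first geometrically convergent scheme, for general $R$ and $k$.

The main new tool is Theorem \ref{Thm_inter}. It gives an explicit Markov kernel which intertwines the Dunkl process with the pair formed by a Brownian motion in $\real^{d}$ and an independent squared Bessel process of dimension $2\gamma$. In a matrix model, this pair would be the diagonal of the matrix and the squared norm of its off-diagonal part. The kernel is the limit of a Markov chain which moves the second quantity into the first, one root at a time, as Jacobi's method with random pivots does (see e.g.\ \cite{DeSh}).

We use several ideas from earlier work. R\"osler \cite{Ro99} proved that $e^{-\Delta/2}e^{\Delta_{k}/2}$ is a positive operator, where $\Delta_{k}$ is the Dunkl Laplacian, by Trotter's formula and a computation in rank one; see also \cite{Ro03} for the positivity of spherical means. Formula \eqref{conj} below is equivalent to her rank-one formula, and the Markov chain comes from reading it probabilistically. The sizes of the updates follow the stick-breaking rule of \cite{Se94}. A different chain, which represents Dunkl's intertwining operator instead of the heat kernel, appears in \cite{JJLW}. To stop after finitely many steps we use rejection sampling with the series method of Devroye \cite{De86}. The decompositions in Lemmas \ref{Lem_local} and \ref{Lem_renewal} are instances of Duhamel's formula. This formula also underlies the unbiased estimators with signed weights of \cite{BaKo,HTT}; here the weights are arranged to be probability densities.

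Section \ref{Sec_dunkl} collects the facts on root systems and on equation \eqref{SDE} which we need. Section \ref{Sec_chain} introduces the Markov chain and proves the intertwining relation. The schemes and the main theorems are stated in Section \ref{Sec_scheme} and proved at its end.

\subsection*{Notations}
We write $\mathcal{P}$ for the space of real polynomials on $\real^{d}$ and $g_{s}(y):=(2\pi s)^{-d/2}e^{-|y|^{2}/(2s)}$. Exponentials and resolvents of degree-lowering operators on $\mathcal{P}$ are defined by their power series, which terminate. The symbols $\xi$, $\U$ and $\G_{c}$ denote a standard Gaussian vector in $\real^{d}$, a uniform variable on $(0,1)$ and a gamma variable with shape $c$ and scale $1$. They are independent, and an algorithm draws new copies each time it uses them. The letter $C$ denotes an absolute constant which may change from line to line. The number $n$ in \eqref{param} need not be an integer.

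\section{Radial Dunkl processes and examples}\label{Sec_dunkl}

\subsection{Root systems and the Weyl chamber}

Let $\sigma_{\alpha}$ be the reflection in the hyperplane orthogonal to $\alpha$. A (reduced) root system is a finite nonempty set $R\subset\real^{d}\setminus\{0\}$ with $R\cap\real\alpha=\{\pm\alpha\}$ and $\sigma_{\alpha}R=R$ for all $\alpha\in R$. It need not be crystallographic or span $\real^{d}$. The reflections $\sigma_{\alpha}$ generate a finite group $W$, and we fix a $W$-invariant function $k:R\to(0,\infty)$. Equation \eqref{SDE} does not depend on the lengths of the roots, so we assume that
\[
|\alpha|=1\quad\text{for all }\alpha\in R.
\]
We fix a positive system $R_{+}$ and set
\[
\gap(x):=\min_{\alpha\in R_{+}}\langle\alpha,x\rangle,\qquad \weyl:=\{x\in\real^{d}~;~\gap(x)>0\}.
\]
The function $\gap$ is $1$-Lipschitz. Each orbit $Wz$ meets $\cweyl$ in exactly one point $z^{+}$, and
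\begin{align}\label{dominant}
\langle y,z^{+}\rangle=\max_{w\in W}\langle y,wz\rangle,\quad y\in\cweyl,~z\in\real^{d}
\end{align}
(see Section 1.12 in \cite{Hum}). Hence $z\mapsto\langle y,z^{+}\rangle$ is convex and $W$-invariant, and $z\mapsto z^{+}$ is $1$-Lipschitz. On $\weyl$ we define
\[
\Pi(x):=\prod_{\alpha\in R_{+}}\langle\alpha,x\rangle^{k(\alpha)},\qquad
f_{k}(x):=\nabla\log\Pi(x)=\sum_{\alpha\in R_{+}}\frac{k(\alpha)}{\langle\alpha,x\rangle}\alpha.
\]

Let $\mathcal{P}^{W}$ be the space of $W$-invariant polynomials. We identify laws by the following lemma.

\begin{Lem}\label{Lem_det}
Let $\mu,\mu'$ be finite measures on $\cweyl$ with moments of all orders, and assume $\int e^{|y|}\mu(\mathrm{d}y)<\infty$. If $\int f\rd\mu=\int f\rd\mu'$ for all $f\in\mathcal{P}^{W}$, then $\mu=\mu'$.
\end{Lem}
\begin{proof}
The averages of $\mu$ and $\mu'$ over $W$ are measures on $\real^{d}$ with the same moments. The first has an exponential moment, so they are equal. Their images under $z\mapsto z^{+}$ are $\mu$ and $\mu'$.
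\end{proof}

\subsection{Dunkl processes and radial Dunkl processes with drift}

For $f\in\mathcal{P}$ we set
\[
\delta_{\alpha}f(x):=\frac{\langle\nabla f(x),\alpha\rangle}{\langle\alpha,x\rangle}-\frac{f(x)-f(\sigma_{\alpha}x)}{2\langle\alpha,x\rangle^{2}},
\qquad L:=\frac{\Delta_{k}}{2}:=\frac{\Delta}{2}+\sum_{\alpha\in R_{+}}k(\alpha)\delta_{\alpha}.
\]
These operators map $\mathcal{P}$ into itself and lower the degree by two. The operator $L$ preserves $\mathcal{P}^{W}$, and $Lf=\frac12\Delta f+\langle f_{k},\nabla f\rangle$ on $\weyl$ for $f\in\mathcal{P}^{W}$. The Dunkl process $Y$ is the Feller process on $\real^{d}$ generated by $L$. We only use the fact that $\e[f(Y(t))]=e^{tL}f(x)$ for $f\in\mathcal{P}$ if $Y(0)=x$ (see \cite{Ro98,RoVo98}).

A solution of \eqref{SDE} is a continuous $\cweyl$-valued process such that $\int_{0}^{T}\langle\alpha,X(s)\rangle^{-1}\rd s<\infty$ for all $\alpha\in R_{+}$ and the equation holds in integral form. For $b=0$, $k>0$ and $x\in\cweyl$ there is a unique strong solution, defined for all times (\cite{De09}, see also \cite{CeLe97}). We denote its transition kernels by $P_{t}$. For bounded measurable $b:[0,T]\times\cweyl\to\real^{d}$, Girsanov's theorem gives weak existence and uniqueness in law from every initial time and point. In particular the solution is a Markov process.

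\begin{Lem}\label{Lem_mom}
The solution of \eqref{SDE} satisfies $\sup_{t\leq T}\e[e^{|X(t)|}]<\infty$. Moreover, $P_{t}f=e^{tL}f$ on $\cweyl$ for $f\in\mathcal{P}^{W}$.
\end{Lem}
\begin{proof}
Let $\varphi(y):=\exp\sqrt{1+|y|^{2}}$. Since $\langle y,f_{k}(y)\rangle=\gamma$ and $b$ is bounded, $\frac12\Delta\varphi+\langle f_{k}+b,\nabla\varphi\rangle$ is at most a constant multiple of $\varphi$. It\^o's formula, localization and Gronwall's inequality give the first claim. For $b=0$ it follows that the local martingale $e^{(t-s)L}f(X(s))$, $s\in[0,t]$, is a martingale. This gives the second claim.
\end{proof}

\subsection{Examples}\label{subsec_ex}

\subsubsection*{Type $A_{d-1}$}
For $R_{+}=\{(e_{i}-e_{j})/\sqrt2~;~i<j\}$, $k=\beta/2$ and $b=0$ we obtain Dyson's Brownian motion
\begin{align}\label{Dyson}
\rd X_{i}(t)=\rd B_{i}(t)+\frac{\beta}{2}\sum_{j\neq i}\frac{\mathrm{d}t}{X_{i}(t)-X_{j}(t)},
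\end{align}
with $\gamma=\beta d(d-1)/4$. The particles collide if $\beta<1$.

\subsubsection*{Type $B_{d}$}
Give the roots $(e_{i}\pm e_{j})/\sqrt2$, $i<j$, the multiplicity $\beta/2$, and the roots $e_{i}$ a multiplicity $k_{0}>0$. Then
\begin{align}\label{typeB}
\rd X_{i}(t)=\rd B_{i}(t)+\frac{k_{0}}{X_{i}(t)}\rd t+\beta\sum_{j\neq i}\frac{X_{i}(t)}{X_{i}(t)^{2}-X_{j}(t)^{2}}\rd t,
\end{align}
with $\gamma=k_{0}d+\beta d(d-1)/2$. The squares $X_{i}^{2}$ form the $\beta$-Wishart process.

\subsubsection*{Radial Heckman--Opdam processes}
Suppose that $\{c_{\alpha}\alpha~;~\alpha\in R\}$, with $c_{\alpha}>0$, is a crystallographic root system. The radial Heckman--Opdam process has the drift $\frac12\sum_{\alpha\in R_{+}}k(\alpha)c_{\alpha}\coth(c_{\alpha}\langle\alpha,x\rangle/2)\alpha$. Since $0\leq\coth u-1/u\leq1$ for $u>0$, it solves \eqref{SDE} with $|b|\leq\frac{\gamma}{2}\max_{\alpha}c_{\alpha}$.

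\section{The Jacobi chain}\label{Sec_chain}

\subsection{Definition and pathwise estimates}

\begin{Def}\label{Def_chain}
The Jacobi chain started at $(Z_{0},\rho_{0})\in\real^{d}\times[0,\infty)$ is the Markov chain with the following transitions. At step $j\geq1$, choose $\alpha_{j}\in R_{+}$ with $\p(\alpha_{j}=\alpha)=k(\alpha)/\gamma$ and, independently, $V_{j}=\U^{1/\gamma}$. Put
\[
\rho_{j}:=V_{j}\rho_{j-1},\qquad c:=\langle\alpha_{j},Z_{j-1}\rangle,\qquad c':=\sqrt{c^{2}+\rho_{j-1}-\rho_{j}},
\]
and
\[
Z_{j}:=Z_{j-1}+(\pm c'-c)\alpha_{j}\quad\text{with probability }\frac12\Big(1\pm\frac{c}{c'}\Big).
\]
If $c'=0$, put $Z_{j}:=Z_{j-1}$.
\end{Def}

In type $A$, a step replaces two coordinates by the eigenvalues of the symmetric $2\times2$ matrix which has them on the diagonal and has $\sqrt{(\rho_{j-1}-\rho_{j})/2}$ off the diagonal. This explains the name. For $\varepsilon>0$ we write
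\[
J(\varepsilon):=\min\{j\geq0~;~\rho_{j}\leq\varepsilon^{2}\},\qquad Z[\varepsilon]:=Z_{J(\varepsilon)}^{+}.
\]

\begin{Lem}\label{Lem_path}
Let the starting point $(Z_{0},\rho_{0})$ be deterministic.
\begin{itemize}
\item[(i)] The sum $|Z_{j}|^{2}+\rho_{j}$ does not depend on $j$. The sequence $(Z_{j})$ is a bounded martingale, and thus has an almost sure limit $Z_{\infty}$. Moreover, $\rho_{j}\to\rho_{\infty}:=0$ a.s.
\item[(ii)] For every $y\in\cweyl$, the sequence $|Z_{j}^{+}-y|^{2}+\rho_{j}$ is non-increasing. In particular,
\begin{align}\label{HW}
|Z_{\infty}^{+}-y|^{2}\leq|Z_{0}-y|^{2}+\rho_{0}\quad\text{and}\quad |Z_{j}^{+}-Z_{i}^{+}|^{2}\leq\rho_{i},\quad 0\leq i\leq j\leq\infty.
\end{align}
\item[(iii)] $\e[J(\varepsilon)]\leq1+\gamma\log(1+\rho_{0}/\varepsilon^{2})$.
\end{itemize}
\end{Lem}
\begin{proof}
Step $j$ changes only the component along $\alpha_{j}$. It preserves the conditional mean of this component and adds $\rho_{j-1}-\rho_{j}$ to its square. Since $\rho_{j}=\rho_{0}V_{1}\cdots V_{j}$, we get (i).

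Since $|c|\leq c'$, the point $Z_{j-1}$ lies on the segment from $Z_{j}$ to $\sigma_{\alpha_{j}}Z_{j}$. The function \eqref{dominant} is convex and invariant, so $\langle y,Z_{j-1}^{+}\rangle\leq\langle y,Z_{j}^{+}\rangle$. Together with (i), this gives the monotonicity in (ii), for all $y$ simultaneously. The first bound in \eqref{HW} follows from $|Z_{0}^{+}-y|\leq|Z_{0}-y|$, and the second from the choice $y=Z_{i}^{+}$.

The variables $-\log V_{j}$ are independent and exponential with rate $\gamma$. If $\rho_{0}>\varepsilon^{2}$, then $J(\varepsilon)-1$ is therefore a Poisson variable with mean $\gamma\log(\rho_{0}/\varepsilon^{2})$. Otherwise $J(\varepsilon)=0$. This proves (iii).
\end{proof}

For the chain started at $(z,\rho)$ we define two Markov kernels, with values in $\real^{d}$ and in $\cweyl$, by
\[
Mf(z,\rho):=\e[f(Z_{\infty})],\qquad \Lambda f(z,\rho):=\e[f(Z_{\infty}^{+})].
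\]
They agree on $W$-invariant functions, and $\Lambda f(z,0)=f(z^{+})$.

\subsection{The intertwining relation}

Let $(H_{t})_{t\geq0}$ be the transition semigroup on $\real^{d}\times[0,\infty)$ of a Brownian motion and an independent squared Bessel process of dimension $2\gamma$. It maps polynomials in $(z,\rho)$ to polynomials, and $H_{t}((z,\rho),\cdot)$ is the law of
\begin{align}\label{flat}
(z+\sqrt{t}\,\xi,~2t\,\G_{\gamma+\mathsf{N}}),
\end{align}
where $\mathsf{N}$ is an independent Poisson variable with mean $\rho/(2t)$ (see Chapter XI in \cite{ReYo}).

\begin{Thm}\label{Thm_inter}
For all $t\geq0$ and $f\in\mathcal{P}$ we have $H_{t}Mf=Me^{tL}f$. Moreover,
\begin{align}\label{inter}
H_{t}\Lambda=\Lambda P_{t}
\end{align}
as Markov kernels from $\real^{d}\times[0,\infty)$ to $\cweyl$.
\end{Thm}

The proof starts with two identities for a single root.

\begin{Lem}\label{Lem_rank1}
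Let $\alpha\in R_{+}$ and $f\in\mathcal{P}$. Given $Z_{j-1}=z$, $\alpha_{j}=\alpha$ and $\rho_{j-1}-\rho_{j}=\theta$, the conditional mean of $f(Z_{j})$ is $e^{\theta\delta_{\alpha}/2}f(z)$. Moreover, on $\mathcal{P}$,
\begin{align}\label{conj}
e^{-s\Delta/2}\,\delta_{\alpha}\,e^{s\Delta/2}=\delta_{\alpha}(I-s\delta_{\alpha})^{-1},\quad s\geq0.
\end{align}
\end{Lem}
\begin{proof}
Write $z=c\alpha+z'$ with $z'\perp\alpha$. There are unique polynomials $\phi_{0}(u,z')$ and $\phi_{1}(u,z')$ such that $f(z)=\phi_{0}(c^{2},z')+c\,\phi_{1}(c^{2},z')$. Differentiating, we see that on the component $\phi_{i}$, $i=0,1$,
\[
\delta_{\alpha}\text{ acts as }2\partial_{u},\qquad \tfrac12\Delta\text{ acts as }2u\partial_{u}^{2}+(1+2i)\partial_{u}+\tfrac12\Delta_{z'}.
\]
The conditional mean of $f(Z_{j})$ equals $\phi_{0}(c^{2}+\theta,z')+c\,\phi_{1}(c^{2}+\theta,z')$, which is $e^{\theta\delta_{\alpha}/2}f(z)$ by Taylor's formula.

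The same description gives the commutation relation
\[
\delta_{\alpha}\frac{\Delta}{2}-\frac{\Delta}{2}\delta_{\alpha}=\delta_{\alpha}^{2}.
\]
Thus both sides of \eqref{conj} solve the equation $A'(s)=A(s)^{2}$, $A(0)=\delta_{\alpha}$. On polynomials of bounded degree this is an ordinary differential equation in finite dimension, so the two sides are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_inter}]
\emph{Step 1.} Start the chain at $(z,\rho)$ and let $\theta_{i}:=\rho V_{1}\cdots V_{i-1}(1-V_{i})$. By Lemma \ref{Lem_rank1},
\[
\e[f(Z_{j})]=\e\big[e^{\theta_{1}\delta_{\alpha_{1}}/2}\cdots e^{\theta_{j}\delta_{\alpha_{j}}/2}f(z)\big].
\]
This is a polynomial in $(z,\rho)$ of degree at most $\deg f$. By bounded convergence it tends to $Mf(z,\rho)$ at every point of $\real^{d}\times[0,\infty)$, so $Mf$ is also a polynomial of degree at most $\deg f$. We write $M_{\rho}f:=Mf(\cdot,\rho)$. Then $M_{0}=I$, and conditioning on the first step gives
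\begin{align}\label{first_step}
M_{\rho}=\sum_{\alpha\in R_{+}}\frac{k(\alpha)}{\gamma}\e\big[e^{\rho(1-V)\delta_{\alpha}/2}M_{\rho V}\big],
\end{align}
where $V$ has the density $\gamma v^{\gamma-1}$ on $(0,1)$.

\emph{Step 2.} Let $N_{s}:=\e[M_{2s\G_{\gamma}}]$. Then $N_{s}f$ is a polynomial in $s$ and $N_{0}=I$. For independent $V$, $\G_{1}$ and $\G_{\gamma}$ we have
\[
\big((1-V)\G_{\gamma},\,V\G_{\gamma}\big)\overset{\text{law}}{=}\big(V\G_{1},\,V\G_{\gamma}\big).
\]
Indeed, by the beta--gamma identities, on both sides the sum of the two entries has the law of $\G_{\gamma}$, and the ratio of the second entry to the sum is independent of the sum and has the law of $V$. We insert this in \eqref{first_step} and use $\e[e^{u\G_{1}\delta_{\alpha}}]=(I-u\delta_{\alpha})^{-1}$ to obtain
\[
s^{\gamma}N_{s}=\sum_{\alpha\in R_{+}}k(\alpha)\int_{0}^{s}u^{\gamma-1}(I-u\delta_{\alpha})^{-1}N_{u}\rd u.
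\]
Differentiation gives $\gamma N_{s}+sN_{s}'=\sum_{\alpha}k(\alpha)(I-s\delta_{\alpha})^{-1}N_{s}$. Hence, by \eqref{conj},
\[
N_{s}'=\sum_{\alpha\in R_{+}}k(\alpha)\delta_{\alpha}(I-s\delta_{\alpha})^{-1}N_{s}=e^{-s\Delta/2}\Big(L-\frac{\Delta}{2}\Big)e^{s\Delta/2}N_{s}.
\]
Therefore $(e^{s\Delta/2}N_{s})'=Le^{s\Delta/2}N_{s}$, and so $e^{s\Delta/2}N_{s}=e^{sL}$. In view of \eqref{flat}, this means that
\begin{align}\label{inter_0}
H_{s}Mf(z,0)=e^{sL}f(z),\quad z\in\real^{d},~s\geq0.
\end{align}

\emph{Step 3.} Fix $t$ and write the polynomial $F:=H_{t}Mf-Me^{tL}f$ as $\sum_{i}\rho^{i}F_{i}(z)$. By \eqref{inter_0} and the semigroup property, $H_{s}F(\cdot,0)=e^{(s+t)L}f-e^{sL}e^{tL}f=0$ for all $s$. On the other hand,
\[
H_{s}F(\cdot,0)=e^{s\Delta/2}\sum_{i}(2s)^{i}\,\e[\G_{\gamma}^{i}]\,F_{i}.
\]
Since $e^{s\Delta/2}$ is invertible on $\mathcal{P}$, every $F_{i}$ vanishes. This proves the first claim.

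By Lemma \ref{Lem_mom}, the two sides of \eqref{inter} now agree on $\mathcal{P}^{W}$. The measure $H_{t}\Lambda((z,\rho),\cdot)$ integrates $e^{|y|}$ by Lemma \ref{Lem_path} (i) and \eqref{flat}. Thus \eqref{inter} follows from Lemma \ref{Lem_det}.
\end{proof}

\subsection{Derivative formulas and the distance to the walls}

Let $\eta:=2\G_{\gamma}$ and $\chi:=|\xi|^{2}+\eta$. The variable $\chi$ has the chi-square law with $n$ degrees of freedom, so its mean is $n$ and its variance is $2n$. It is independent of $(\xi/\sqrt{\chi},\eta/\chi)$.

\begin{Lem}\label{Lem_der}
Let $x\in\cweyl$, $t>0$, and let $f$ be measurable and of polynomial growth. Then
\begin{align}\label{der_t}
\partial_{t}P_{t}f(x)=\frac{1}{2t}\e\big[(\chi-n)\,\Lambda f(x+\sqrt{t}\,\xi,t\eta)\big].
\end{align}
If $f\in\mathcal{P}^{W}$, the left-hand side equals $Le^{tL}f(x)$, and
\begin{align}\label{der_x}
\nabla e^{tL}f(x)=\frac{1}{\sqrt{t}}\e\big[\xi\,\Lambda f(x+\sqrt{t}\,\xi,t\eta)\big].
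\end{align}
\end{Lem}
\begin{proof}
By \eqref{inter}, $P_{t}f(x)$ is the integral of $\Lambda f(z,\rho)$, a function of polynomial growth, against a fixed multiple of $t^{-n/2}\rho^{\gamma-1}\exp(-(|z-x|^{2}+\rho)/(2t))$. For $f\in\mathcal{P}^{W}$, this integral equals $e^{tL}f(x)$ for all $x\in\real^{d}$ by \eqref{inter_0}. It remains to differentiate the density.
\end{proof}

The next estimate takes the place of the inverse moment bounds used for time-stepping schemes. It requires no lower bound on $k$ or on $\gap(x)$.

\begin{Lem}\label{Lem_wall}
For all $x\in\cweyl$ and $t,\varepsilon>0$,
\[
P_{t}(x,\{\gap\leq\varepsilon\})\leq\frac{4n|R_{+}|\,\varepsilon}{\sqrt{t}}.
\]
\end{Lem}
\begin{proof}
The function $F(y):=\sum_{\alpha\in R_{+}}(\varepsilon^{2}+\langle\alpha,y\rangle^{2})^{1/2}$ is smooth, convex, $W$-invariant and $|R_{+}|$-Lipschitz. Its Laplacian is bounded and nonnegative, and it is at least $(2\sqrt2\,\varepsilon)^{-1}$ on $\cweyl\cap\{\gap\leq\varepsilon\}$. For $y\in\weyl$ and $\alpha\in R_{+}$, the convex function $u\mapsto F(y+u\alpha)$ is symmetric about $-\langle\alpha,y\rangle<0$. Hence $\langle\nabla F(y),\alpha\rangle\geq0$, and $\langle\nabla F,f_{k}\rangle\geq0$ on $\weyl$.

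It\^o's formula gives $P_{t'}F(x)-P_{t}F(x)\geq\frac12\int_{t}^{t'}P_{s}\Delta F(x)\rd s$ for $t'>t$, so $P_{t}\Delta F(x)\leq2\partial_{t}P_{t}F(x)$. By the first bound in \eqref{HW},
\[
|\Lambda F(x+\sqrt{t}\,\xi,t\eta)-F(x)|\leq|R_{+}|\sqrt{t\chi}.
\]
Since $\e[\chi-n]=0$, formula \eqref{der_t} and the Cauchy--Schwarz inequality yield
\[
P_{t}\Delta F(x)\leq\frac{1}{t}\sqrt{2n}\,|R_{+}|\sqrt{nt}=\frac{\sqrt2\,n|R_{+}|}{\sqrt{t}}.
\]
The claim follows from the lower bound on $\Delta F$.
\end{proof}

\section{Exact schemes for radial Dunkl processes}\label{Sec_scheme}

We measure cost in the real-number model which is customary for exact sampling \cite{De86}. Arithmetic operations, comparisons, integer parts, square roots, $\exp$, $\log$ and uniform variables have unit cost. Gaussian, gamma and Poisson variables can then be generated at bounded expected cost, uniformly in their parameters. The same holds for the roots $\alpha_{j}$, once an alias table of size $|R_{+}|$ has been set up (see Chapters III, IX and X in \cite{De86}).

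The list of roots and the Coxeter graph are given. We use orthonormal coordinates in which each root has at most eight nonzero entries. Such coordinates exist by the classification of root systems (Chapter 2 in \cite{Hum}), and those of Section \ref{subsec_ex} are examples. One step of the Jacobi chain then costs $O(1)$, and an evaluation of $\gap$, $\Pi$ or $f_{k}$ costs $O(\ell)$.

The point $z^{+}$ is also found at cost $O(\ell)$. One applies $\sigma_{\alpha}$ as long as there is a simple root $\alpha$ with $\langle\alpha,z\rangle<0$. Each such reflection reduces by one the number of positive roots having a negative inner product with $z$. It changes the inner products with at most four simple roots, since the Coxeter graph has degree at most three.

\subsection{The Jacobi scheme}

The first scheme consists in stopping the Jacobi chain. Its error bound $\sqrt{\rho_{j}}$ is known during the computation.

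\begin{Thm}\label{main_1}
Let $t>0$, and start the Jacobi chain at $(Z_{0},\rho_{0})=(x+\sqrt{t}\,\xi,\,2t\G_{\gamma})$.
\begin{itemize}
\item[(i)] If $x\in\cweyl$, then $Z_{\infty}^{+}$ has the law $P_{t}(x,\cdot)$. For all $j\geq0$ and $p>0$,
\[
|Z_{\infty}^{+}-Z_{j}^{+}|\leq\sqrt{\rho_{j}}\quad\text{a.s.},\qquad
\e[\rho_{j}^{p/2}]=(2t)^{p/2}\frac{\Gamma(\gamma+p/2)}{\Gamma(\gamma)}\Big(\frac{2\gamma}{2\gamma+p}\Big)^{j}.
\]
The point $Z[\varepsilon]\in\cweyl$ satisfies $|Z_{\infty}^{+}-Z[\varepsilon]|\leq\varepsilon$ a.s., and its expected cost is at most $C\{\ell+\gamma\log(1+\gamma t/\varepsilon^{2})\}$.
\item[(ii)] If $x\in\real^{d}$, then $Z_{\infty}$ has the law at time $t$ of the Dunkl process started at $x$, and
\[
\e[|Z_{\infty}-Z_{j}|^{2}]=2\gamma t\Big(\frac{\gamma}{\gamma+1}\Big)^{j}.
\]
\end{itemize}
\end{Thm}

On a time grid this gives an almost sure bound for the maximal error.

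\begin{Cor}\label{Cor_grid}
Let $b=0$, $\varepsilon>0$ and $0=t_{0}<\cdots<t_{m}\leq T$. Put $\widehat{X}_{0}:=x$. Let $\widehat{X}_{i}$ be the point $Z[\varepsilon/m]$ of Theorem \ref{main_1} for the starting point $\widehat{X}_{i-1}$ and the time $t_{i}-t_{i-1}$. Then $(\widehat{X}_{i})$ and a solution $X$ of \eqref{SDE} can be realized on one probability space so that $\max_{i\leq m}|X(t_{i})-\widehat{X}_{i}|\leq\varepsilon$ a.s.
\end{Cor}

\subsection{An exact scheme without drift}

The limit $Z_{\infty}^{+}$ is never reached in finitely many steps. We therefore use the chain only up to a time slightly before the final one. With probability at least $1/2$ the process is then far from the walls, on the scale of the remaining time. The last piece can be sampled by rejection, and for the decision it is enough to know $Z_{\infty}^{+}$ approximately.

For $h>0$ we put
\begin{align}\label{def_r}
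r:=\frac{(d+4)\sqrt{h}}{2},\qquad
Q(y):=\frac{\Delta\Pi(y)}{2\Pi(y)}=\frac12|f_{k}(y)|^{2}-\frac12\sum_{\alpha\in R_{+}}\frac{k(\alpha)}{\langle\alpha,y\rangle^{2}}.
\end{align}
Let $\mm$ be the sum of the unit mass at $h$ and the uniform probability measure on $(0,h)$. Suppose that $\gap(x)\geq(n+1)r$. For $|y-x|<r$ we write $v:=|y-x|^{2}/r^{2}$ and $u:=1-v$, and define
\[
\Psi_{h}:=u^{3},\qquad
\Psi_{s}:=(1-hQ(y))u^{3}+\frac{h}{r^{2}}(12vu-3du^{2})+\frac{6h}{s}vu^{2},\quad 0<s<h,
\]
and
\begin{align}\label{def_q}
q_{x}(s,y):=e^{-s/h}\frac{\Pi(y)}{\Pi(x)}g_{s}(y-x)\Psi_{s},\quad 0<s\leq h.
\end{align}
For $|y-x|\geq r$ we set $q_{x}(s,y):=0$.

\begin{Lem}\label{Lem_local}
If $\gap(x)\geq(n+1)r$, then $q_{x}(s,y)\,\mm(\mathrm{d}s)\rd y$ is a probability measure on $(0,h]\times\weyl$, and
\begin{align}\label{local}
P_{h}(x,\cdot)=\iint q_{x}(s,y)P_{h-s}(y,\cdot)\,\mm(\mathrm{d}s)\rd y,\qquad \int q_{x}(h,y)\rd y\geq\frac{1}{11}.
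\end{align}
\end{Lem}

\begin{Lem}\label{Lem_env}
Let $s\in(0,h]$, $y\in\real^{d}$ and $\gap(z)\geq(n+2)r$. On the ball $\{x~;~|x-z|^{2}\leq s/d\}$, the function
\[
A_{s,y,z}(x):=\frac{q_{x}(s,y)}{40\,g_{(1+1/d)s}(y-z)}
\]
takes values in $[0,1]$ and is Lipschitz continuous with constant $2r/s$.
\end{Lem}

Both lemmas are proved in Section \ref{subsec_proof}. In the following algorithm, the steps of the chain are generated only when they are needed, and they are stored.

\begin{Alg}\label{Alg_1}
The input is $(z,\rho,\tau)\in\real^{d}\times[0,\infty)\times(0,\infty)$. One round consists of four steps.
\begin{enumerate}
\item Put $h:=\tau/(6|R_{+}|(n+4)^{3})^{2}$ and define $r$ by \eqref{def_r}. Draw $(Z_{0},\rho_{0})$ from $H_{\tau-h}((z,\rho),\cdot)$ using \eqref{flat}, and start a Jacobi chain there.
\item If $\gap(Z[r])<(n+3)r$, begin a new round with the input $(Z_{J(r)},\rho_{J(r)},h)$.
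\item Otherwise repeat the following trial, always with the same chain, until a pair $(s,y)$ is accepted.
\begin{enumerate}
\item Draw $s$ from $\mm/2$. Put $z_{s}:=Z[\sqrt{s/d}\,]$ and $y:=z_{s}+\sqrt{(1+1/d)s}\,\xi$. Draw $\U$.
\item For $i=1,2,\ldots$ compute $A_{i}:=A_{s,y,z_{s}}(Z[\varepsilon_{i}])$, where $\varepsilon_{i}:=2^{-i}s/(2r)$. Stop at the first $i$ with $|\U-A_{i}|>2^{-i}$, and accept $(s,y)$ if $\U<A_{i}$.
\end{enumerate}
\item If $s=h$, return $y$. Otherwise begin a new round with the input $(y,0,h-s)$.
\end{enumerate}
\end{Alg}

\begin{Thm}\label{main_2}
Algorithm \ref{Alg_1} stops almost surely. Its output has the law $\Lambda P_{\tau}((z,\rho),\cdot)$, and its expected cost is at most
\[
C\{\ell+\gamma\log(\ell+\gamma+\rho/\tau)\}.
\]
In particular, for all $x\in\cweyl$ and $t>0$, the input $(x,0,t)$ yields an exact sample of $P_{t}(x,\cdot)$ at expected cost at most $C\mathcal{E}$.
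\end{Thm}

\subsection{An exact scheme with drift}

Let $K>0$ be a known bound for $|b|$, and let $\nu:=K/\sqrt{6n}$. For $s\geq0$ we define
\begin{align}\label{def_S}
u(s):=\frac{\nu\sqrt{s}}{1+\nu\sqrt{s}},\quad
a(s):=\frac{u(s)^{2}}{2\nu^{2}},\quad
\vartheta(s):=\frac{3-3u(s)+u(s)^{2}}{6},\quad
S(s):=e^{-6n\{(1+\nu\sqrt{s})^{2}-1\}}.
\end{align}
For $t\in[0,T]$, $s>0$ and $y\in\cweyl$, consider the random weights
\[
w_{0}:=1-\vartheta(s)+\vartheta(s)\frac{\chi}{n},\qquad w_{1}:=\frac{\langle b(t,y),\xi\rangle}{K\sqrt{3n}}.
\]
Since $\vartheta\in[1/6,1/2]$, we have $4\vartheta(1-\vartheta)\geq5/9>1/3$, and therefore
\[
w_{0}\geq2\sqrt{\vartheta(1-\vartheta)\chi/n}\geq\sqrt{\chi/(3n)}\geq|w_{1}|.
\]
Moreover, $\e[w_{0}+w_{1}]=1$. Thus, with $a=a(s)$,
\begin{align}\label{def_D}
D_{t,s}f(y):=\e\big[(w_{0}+w_{1})\,\Lambda P_{a}f(y+\sqrt{a}\,\xi,a\eta)\big]
\end{align}
defines a Markov kernel on $\cweyl$.

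A sample of $D_{t,s}(y,\cdot)$ is obtained with one evaluation of $b$, as follows. Draw $(\xi,\eta)$. With probability $\vartheta(s)$ replace it by $(\sqrt{c}\,\xi,c\eta)$, where $c:=1+2\G_{1}/\chi$. The replacement preserves $(\xi/\sqrt{\chi},\eta/\chi)$ and gives $\chi$ the chi-square law with $n+2$ degrees of freedom. The pair now has the density $w_{0}$ with respect to its original law. Next, replace $\xi$ by $-\xi$ with probability $\frac12(1-w_{1}/w_{0})$, the weights being evaluated at the current pair. Since $w_{0}$ is even and $w_{1}$ is odd in $\xi$, the density becomes $w_{0}+w_{1}$. Finally, run Algorithm \ref{Alg_1} with the input $(y+\sqrt{a}\,\xi,a\eta,a)$.

\begin{Alg}\label{Alg_2}
The input is $x\in\cweyl$ and $t\in(0,T]$.
\begin{enumerate}
\item Draw independent copies $s_{1},s_{2},\ldots$ of $\nu^{-2}(\sqrt{1+\G_{1}/(6n)}-1)^{2}$, so that $\p(s_{i}>s)=S(s)$. Put $T_{0}:=t$ and $T_{i}:=T_{i-1}-s_{i}$, and stop as soon as $T_{i}\leq0$. Let $N$ be the last index with $T_{N}>0$.
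\item Draw $y$ from $P_{2a(T_{N})}(x,\cdot)$ by Algorithm \ref{Alg_1}.
\item For $i=N,N-1,\ldots,1$, replace $y$ by a sample of $D_{T_{i},s_{i}}(y,\cdot)$. Return $y$.
\end{enumerate}
\end{Alg}

\begin{Thm}\label{main_3}
Let $R$ be any root system, $k>0$ and $x\in\cweyl$, and let $b$ be measurable with $|b|\leq K$. Let $X$ solve \eqref{SDE}. Then the output of Algorithm \ref{Alg_2} has the law of $X(t)$.

For $0=t_{0}<t_{1}<\cdots<t_{m}\leq T$, applying the algorithm successively on the intervals $[t_{i-1},t_{i}]$, with the drift $b(t_{i-1}+\cdot,\cdot)$, yields an exact sample of $(X(t_{1}),\ldots,X(t_{m}))$. The expected number of evaluations of $b$ is at most $3m+72nK^{2}T$, and the expected cost of all other operations is at most
\[
C(m+nK^{2}T)\,\mathcal{E}.
\]
\end{Thm}

Inserting the values from Section \ref{subsec_ex} in Theorems \ref{main_2} and \ref{main_3}, we obtain the following bounds.

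\begin{Cor}\label{Cor_ex}
Fix $\beta,k_{0}>0$ and let $d\geq2$. Dyson's Brownian motion \eqref{Dyson}, the process \eqref{typeB} and the $\beta$-Wishart process can be sampled exactly, at any time and from any initial configuration, in $O(d^{2}\log d)$ expected operations. A radial Heckman--Opdam process can be sampled exactly at time $t$ at expected cost at most $C(1+n\gamma^{2}t\max_{\alpha}c_{\alpha}^{2})\mathcal{E}$.
\end{Cor}

\begin{Rem}
\begin{itemize}
\item[(i)] A linear term $-cX(t)\rd t$ may be added to \eqref{SDE}. Indeed, the process $e^{ct}X(t)$, read in the time $\int_{0}^{t}e^{2cs}\rd s$, solves \eqref{SDE} with the bounded drift $e^{-ct}b(t,e^{-ct}\,\cdot)$.
\item[(ii)] The schemes sample the law of the solution. They do not take a prescribed path of $B$ as input, which is why lower bounds such as those of \cite{HeJe} do not apply. If the same Brownian motion has to drive other equations as well, or if the noise is multiplicative as in \cite{DNT}, our results do not replace time-stepping.
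\end{itemize}
\end{Rem}

\subsection{Proof of main results}\label{subsec_proof}

\subsubsection*{Proof of Theorem \ref{main_1} and Corollary \ref{Cor_grid}}

The law of $Z_{\infty}^{+}$ is $H_{t}\Lambda((x,0),\cdot)$, which equals $P_{t}(x,\cdot)$ by \eqref{inter}. The error bounds are \eqref{HW}. The moments of $\rho_{j}$ follow from $\rho_{j}=2t\G_{\gamma}V_{1}\cdots V_{j}$. By Lemma \ref{Lem_path} (iii) and Jensen's inequality, $\e[J(\varepsilon)]\leq1+\gamma\log(1+2\gamma t/\varepsilon^{2})$. Drawing $Z_{0}$ and projecting on $\cweyl$ cost $O(\ell)$. This proves (i).

By \eqref{inter_0}, $Z_{\infty}$ and $Y(t)$ have the same moments. Since $|Z_{\infty}|^{2}=|Z_{0}|^{2}+\rho_{0}$, the law of $Z_{\infty}$ has an exponential moment and is determined by its moments. The martingale property gives $\e[|Z_{\infty}-Z_{j}|^{2}]=\e[|Z_{\infty}|^{2}-|Z_{j}|^{2}]=\e[\rho_{j}]$. This proves (ii).

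For the corollary, let $X$ be the strong solution driven by $B$. We construct $\widehat{X}_{i}$ inductively. Let $\widetilde{X}_{i}$ be the value at $t_{i}$ of the solution driven by $B$ which starts from $\widehat{X}_{i-1}$ at time $t_{i-1}$. Its conditional law given the past is $P_{t_{i}-t_{i-1}}(\widehat{X}_{i-1},\cdot)$. Using independent randomness, draw $\widehat{X}_{i}$ from the conditional law of $Z[\varepsilon/m]$ given $Z_{\infty}^{+}=\widetilde{X}_{i}$, for the chain of Theorem \ref{main_1} with the data $\widehat{X}_{i-1}$ and $t_{i}-t_{i-1}$. Then $(\widehat{X}_{i})$ has the required law, and $|\widehat{X}_{i}-\widetilde{X}_{i}|\leq\varepsilon/m$.

Since $\log\Pi$ is concave, $\langle y-y',f_{k}(y)-f_{k}(y')\rangle\leq0$ on $\weyl$. The distance between two solutions driven by $B$ is therefore non-increasing. Thus $|X(t_{i})-\widehat{X}_{i}|\leq|X(t_{i-1})-\widehat{X}_{i-1}|+\varepsilon/m$, and the corollary follows.
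\qed

\subsubsection*{Proof of Theorem \ref{main_2}}

We begin with some elementary bounds. Let $\gap(x)\geq(n+1)r$ and $|y-x|\leq r$. Then $\gap(y)\geq nr$. Since $n\geq1+2\gamma$, we have $n^{2}\geq4\max\{\gamma,\gamma^{2}\}$. Hence $|f_{k}(y)|\leq\gamma/(nr)\leq1/(2r)$ and $|Q(y)|\leq1/(8r^{2})$. Consequently,
\begin{align}\label{elem}
\frac{h}{r^{2}}=\frac{4}{(d+4)^{2}}\leq\frac{4}{25},\qquad
e^{-1/2}\leq\frac{\Pi(y)}{\Pi(x)}\leq e^{1/2},\qquad h|Q(y)|\leq\frac{1}{50}.
\end{align}

\begin{proof}[Proof of Lemma \ref{Lem_local}]
Put $c:=1/(d+4)$. For $s<h$, we get from \eqref{elem} and $v=1-u$ that
\[
\Psi_{s}\geq u\Big(\frac{49}{50}u^{2}-12cu+48c^{2}\Big)\geq0,
\]
because the quadratic form has a negative discriminant. Thus $q_{x}\geq0$.

Let $\widetilde{q}(s,y):=e^{-s/h}\Pi(x)^{-1}\Pi(y)g_{s}(y-x)(1-v)_{+}^{3}$. As a function of $y$, it is of class $C^{2}$ and has compact support in $\weyl$. The measure $\widetilde{q}(s,y)\rd y$ tends weakly to the unit mass at $x$ as $s\to0$, and $\widetilde{q}(h,\cdot)=q_{x}(h,\cdot)$. Let $L^{*}\phi:=\frac12\Delta\phi-\operatorname{div}(\phi f_{k})$. Since $\nabla\Pi=\Pi f_{k}$, we have $L^{*}(\Pi\phi)=\Pi(\frac12\Delta\phi-Q\phi)$. For $v<1$ we also have
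\[
\frac12\Delta_{y}u^{3}=\frac{12vu-3du^{2}}{r^{2}},\qquad
\langle\nabla_{y}\log g_{s}(y-x),\nabla_{y}u^{3}\rangle=\frac{6vu^{2}}{s}.
\]
Together with $\partial_{s}g_{s}=\frac12\Delta g_{s}$, these identities show that
\[
(L^{*}-\partial_{s})\widetilde{q}(s,y)=\frac{1}{h}q_{x}(s,y),\quad 0<s<h.
\]
For $f\in\mathcal{P}^{W}$, an integration by parts now gives
\[
\frac{\mathrm{d}}{\mathrm{d}s}\int\widetilde{q}(s,y)\,e^{(h-s)L}f(y)\rd y=-\frac1h\int q_{x}(s,y)\,e^{(h-s)L}f(y)\rd y.
\]
We integrate over $(0,h)$ and use Lemma \ref{Lem_mom}. The choice $f=1$ shows that $q_{x}(s,y)\,\mm(\mathrm{d}s)\rd y$ has mass one. For general $f$ we find that the two measures in the identity of \eqref{local} agree on $\mathcal{P}^{W}$. They are equal by Lemma \ref{Lem_det}.

Under the density $g_{h}(y-x)$, the mean of $v$ is $4d/(d+4)^{2}\leq1/4$. By \eqref{elem} and Jensen's inequality for the convex function $(1-v)_{+}^{3}$, we get $\int q_{x}(h,y)\rd y\geq e^{-3/2}(3/4)^{3}>1/11$.
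\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_env}]
Since $\sqrt{s/d}\leq r$, every $x$ in the ball satisfies $\gap(x)\geq(n+1)r$. The function $A=A_{s,y,z}$ is nonnegative and continuous, and it vanishes where $v\geq1$. It suffices to bound $A$ and $|\nabla A|$ where $v<1$. There we write
\[
A=\frac{\Phi\Psi_{s}}{40},\qquad \Phi:=e^{-s/h}\frac{\Pi(y)}{\Pi(x)}\frac{g_{s}(y-x)}{g_{(1+1/d)s}(y-z)},\qquad \zeta:=\frac{|y-x|^{2}}{s}.
\]
Young's inequality gives $|y-z|^{2}/s\leq(1+\frac{1}{2d})\zeta+\frac{1+2d}{d}$. Using $(1+1/d)^{d/2}\leq e^{1/2}$, $vu\leq1/4$ and \eqref{elem}, we obtain
\[
\Phi\leq e^{2}\exp\Big(-\frac{\zeta}{4(d+1)}\Big),\qquad \Psi_{s}\leq\frac32+\frac{24\zeta}{(d+4)^{2}}.
\]
Since $(d+4)^{2}\geq12(d+1)$, it follows that $\Phi\Psi_{s}\leq e^{2}(\frac32+\frac8e)<40$. Thus $A\leq1$.

For the gradient in $x$, we first note that
\[
|\nabla_{x}\log\Phi|\leq\frac{1}{2r}+\frac{r}{s}\leq\frac{27}{25}\cdot\frac{r}{s}.
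\]
The factor $\Psi_{s}$ depends on $x$ only through $v$, and
\[
|\partial_{v}\Psi_{s}|\leq3\cdot\frac{51}{50}+\frac{4(12+6d)}{(d+4)^{2}}+\frac{6h}{s}\leq6+\frac{6h}{s}\leq\frac{12h}{s}.
\]
As $|\nabla_{x}v|\leq2/r$, we get $|\nabla_{x}\Psi_{s}|\leq24h/(rs)\leq4r/s$. Hence $|\nabla A|\leq(\frac{27}{25}+\frac{e^{2}}{10})\frac{r}{s}\leq\frac{2r}{s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_2}]
Consider one round with the input $(z,\rho,\tau)$. For the analysis we may suppose that the whole chain is generated in advance. By \eqref{inter}, the point $x_{*}:=Z_{\infty}^{+}$ has the law $\Lambda P_{\tau-h}((z,\rho),\cdot)$.

\emph{The trials.} We condition on the chain and suppose that step 3 is reached. We have $\varepsilon_{i}\leq\sqrt{s/d}\leq r$. By \eqref{HW}, it follows that $\gap(z_{s})\geq(n+2)r$, that $x_{*}$ and all the $Z[\varepsilon_{i}]$ lie within distance $\sqrt{s/d}$ of $z_{s}$, and that $|Z[\varepsilon_{i}]-x_{*}|\leq\varepsilon_{i}$. Lemma \ref{Lem_env} gives
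\[
|A_{i}-A_{s,y,z_{s}}(x_{*})|\leq2^{-i}.
\]
So step 3(b) stops almost surely, and it accepts if and only if $\U<A_{s,y,z_{s}}(x_{*})$.

Given the chain, the trials are independent and identically distributed. The proposed pair has the density $\frac12g_{(1+1/d)s}(y-z_{s})$ with respect to $\mm(\mathrm{d}s)\rd y$. Multiplying by the acceptance probability, we obtain $q_{x_{*}}(s,y)/80$. By Lemma \ref{Lem_local}, each trial succeeds with probability $1/80$, and the accepted pair has the law $q_{x_{*}}(s,y)\,\mm(\mathrm{d}s)\rd y$.

\emph{Termination.} If the round ends in step 2, then $\gap(x_{*})\leq(n+4)r$. By Lemma \ref{Lem_wall} and $\tau-h\geq\tau/2$, this has probability at most
\[
\frac{4n|R_{+}|(n+4)r}{\sqrt{\tau-h}}\leq2\sqrt2\,|R_{+}|(n+4)^{3}\sqrt{h/\tau}<\frac12.
\]
By \eqref{local}, a round therefore returns an output with probability at least $1/22$, whatever its input. The expected number of rounds is at most $22$.

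\emph{The law of the output.} For bounded measurable $f$, let $\mathcal{V}(z,\rho,\tau):=\Lambda P_{\tau}f(z,\rho)$. We regard an output $y$ as the absorbing state $(y,0,0)$, for which $\mathcal{V}=f(y)$. The event that the round ends in step 2 is determined by the chain up to the stopping time $J(r)$. On this event, the strong Markov property shows that $\mathcal{V}(Z_{J(r)},\rho_{J(r)},h)$ is the conditional mean of $P_{h}f(x_{*})$ given the chain up to $J(r)$. On the complementary event, \eqref{local} shows that the conditional mean of $\mathcal{V}(y,0,h-s)=P_{h-s}f(y)$ given the whole chain is $P_{h}f(x_{*})$. Thus the mean of $\mathcal{V}$ after the round is
\[
\e[P_{h}f(x_{*})]=\Lambda P_{\tau-h}P_{h}f(z,\rho)=\mathcal{V}(z,\rho,\tau).
\]
So $\mathcal{V}$ is a bounded martingale along the rounds. As the algorithm stops almost surely, its output $y$ satisfies $\e[f(y)]=\Lambda P_{\tau}f(z,\rho)$.

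\emph{The cost.} Put $\mathcal{L}:=\log(\ell+\gamma+\rho/\tau)\geq\log2$. We charge each request for a point $Z[\varepsilon]$ with the cost $C(\ell+J(\varepsilon))$ of going through the chain from its start. We have $\e[\rho_{0}]\leq\rho+2\gamma\tau$ and $\log(\tau/h)\leq C\mathcal{L}$. Hence $\e[\log(1+\rho_{0}/h)]\leq C\mathcal{L}$ by Jensen's inequality. Since $r^{2}\geq h$, Lemma \ref{Lem_path} (iii) shows that steps 1 and 2 have expected cost at most $C(\ell+\gamma\mathcal{L})$.

In a trial, $s$ is independent of the chain, $\e[\log(h/s)]=1/2$, and $h/\varepsilon_{i}^{2}=4^{i}(d+4)^{2}(h/s)^{2}$. Therefore
\[
\e[J(\varepsilon_{i})]\leq1+C\gamma(i+\mathcal{L}).
\]
Level $i\geq2$ of step 3(b) is reached only if $|\U-A_{i-1}|\leq2^{1-i}$. Given the chain and $(s,y)$, this has probability at most $2^{2-i}$. An evaluation of $A_{s,y,z_{s}}$ costs $O(\ell)$, and the request for $z_{s}$ costs no more than that for $Z[\varepsilon_{1}]$. By Wald's identity, applied conditionally on the chain, the expected cost of step 3 is at most
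\[
80\,C\sum_{i\geq1}2^{2-i}\big(\ell+\e[J(\varepsilon_{i})]\big)\leq C(\ell+\gamma\mathcal{L}).
\]
The input of every round after the first satisfies $\rho/\tau\leq(d+4)^{2}/4$, so its conditional expected cost is at most $C\mathcal{E}$. Summing over the rounds completes the proof.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main_3}}

The proof rests on a renewal equation for the law $\mu_{t}$ of $X(t)$, in which all terms are nonnegative.

\begin{Lem}\label{Lem_renewal}
For $t\in(0,T]$,
\begin{align}\label{renewal}
\mu_{t}=S(t)P_{2a(t)}(x,\cdot)+\int_{0}^{t}\mu_{t-s}D_{t-s,s}\,(-S'(s))\rd s.
\end{align}
\end{Lem}
\begin{proof}
From \eqref{def_S} we compute $\lambda:=-S'/S=K^{2}/u$ and $2a'=(1-u)^{3}$. Hence $1-2a'=6u\vartheta$, and
\begin{align}\label{coef}
\frac{1-2a'}{2a}=\frac{\lambda\vartheta}{n},\qquad \frac{1}{\sqrt{a}}=\frac{\lambda}{K\sqrt{3n}}.
\end{align}
Let $f\in\mathcal{P}^{W}$ and $F_{s}:=S(s)e^{2a(s)L}f$. Then $F_{0}=f$, and $F_{s}$ is a finite linear combination of invariant polynomials whose coefficients are absolutely continuous in $s\in[0,t]$. We apply It\^o's formula to $F_{t-t'}(X(t'))$, $t'\in[0,t]$. By Lemma \ref{Lem_mom} the stochastic integral is a martingale, and we get
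\[
\e[f(X(t))]=F_{t}(x)+\int_{0}^{t}\e\big[\Theta_{s}(X(t-s))\big]\rd s,
\]
where
\[
\Theta_{s}:=\big(L+\langle b(t-s,\cdot),\nabla\rangle-\partial_{s}\big)F_{s}
=S(s)\big\{\lambda+(1-2a')L+\langle b(t-s,\cdot),\nabla\rangle\big\}e^{aL}(e^{aL}f).
\]
We now use Lemma \ref{Lem_der} at time $a=a(s)$, for the invariant polynomial $e^{aL}f$, which equals $P_{a}f$ on $\cweyl$. With \eqref{coef} it gives
\begin{align*}
\Theta_{s}(y)&=S(s)\lambda\,\e\Big[\Big(1+\vartheta\frac{\chi-n}{n}+\frac{\langle b(t-s,y),\xi\rangle}{K\sqrt{3n}}\Big)\Lambda P_{a}f(y+\sqrt{a}\,\xi,a\eta)\Big]\\
&=-S'(s)D_{t-s,s}f(y).
\end{align*}
Thus the two sides of \eqref{renewal} are probability measures which agree on $\mathcal{P}^{W}$; the choices $f=|\cdot|^{2i}$ show that the right-hand side has moments of all orders. Lemmas \ref{Lem_det} and \ref{Lem_mom} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_3}]
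Let $\widehat{\mu}_{t}$ be the law of the output of Algorithm \ref{Alg_2}. We condition on $s_{1}$ and use Theorem \ref{main_2}. If $s_{1}\geq t$, the output has the law $P_{2a(t)}(x,\cdot)$. If $s_{1}=s<t$, the algorithm performs a run for the time $t-s$ and then applies $D_{t-s,s}$. Hence $\widehat{\mu}$ also satisfies \eqref{renewal}.

We iterate \eqref{renewal} $i$ times for both $\mu$ and $\widehat{\mu}$. The two expansions differ only in their remainder terms, which are nonnegative measures of mass $\p(s_{1}+\cdots+s_{i}<t)$. This mass tends to zero as $i\to\infty$, so $\widehat{\mu}_{t}=\mu_{t}$. The statement on $(X(t_{1}),\ldots,X(t_{m}))$ follows from the Markov property.

It remains to bound the cost. Let $s_{*}:=1/(24nK^{2})$. Then $\nu\sqrt{s_{*}}=1/(12n)$, and
\[
\p(s_{i}>s_{*})=\exp\Big(-1-\frac{1}{24n}\Big)>\frac13.
\]
Step 1 of Algorithm \ref{Alg_2} has stopped once $\lceil t/s_{*}\rceil$ of the variables $s_{i}$ have exceeded $s_{*}$. Therefore
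\[
\e[N+1]\leq3(1+24nK^{2}t).
\]
Step 2 has expected cost at most $C\mathcal{E}$. Each of the $N$ updates in step 3 evaluates $b$ once and calls Algorithm \ref{Alg_1} with $\rho/\tau=\eta$. Under the weight $w_{0}+w_{1}$, the mean of $\eta$ is at most $n+2$. By Theorem \ref{main_2} and Jensen's inequality, the expected cost of an update, given all the $s_{i}$ and the earlier updates, is at most $C\mathcal{E}$. Summing over the intervals $[t_{i-1},t_{i}]$ gives the stated bounds.
\end{proof}

\end{document}
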